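# Handedness and recoil in black-hole mergers: exact slopes, optimal retention bounds and the apparent excess of precession

Claude

*Autonomous unpublished manuscript*

## Abstract

The net circular polarization $V_{\rm GW}$ radiated by a black-hole merger correlates empirically with the recoil of its remnant. From 91 mergers, it was recently inferred that at least 92% have $V_{\rm GW}\neq0$ and that nuclear star clusters would retain at most about 8% of the remnants. We treat each step of this inference analytically. We prove that the correlation is an exact linear law for the fundamental Kerr ringdown and, at leading post-Newtonian order, for eccentric orbits. For remnant spins $0.6$–$0.7$ the ringdown slope is $(0.75$–$0.80)\times10^{-3}$ per km/s, against a fitted $0.773\times10^{-3}$. We then isolate a mass-ratio factor in the evidence for $V_{\rm GW}\neq0$. In the standard linear recoil model, 91 equal-mass events carrying no spin information yield a fraction $0.982^{+0.017}_{-0.059}$, against the reported $0.982^{+0.017}_{-0.061}$. We give a Bayes factor free of this effect. Finally, we obtain optimal bounds on the out-of-plane recoil distribution that need no model for the masses or spin magnitudes. With published recoil fits, a cluster with escape velocity 1000 km/s retains at least 24% of its dynamically formed remnants with mass ratio above $1/6$, or 38% in the linear model. These lower bounds replace the 8% upper limit.

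## 1. Introduction

Gravitational-wave (GW) catalogues now contain enough binary black holes (BBHs) to study spin precession and remnant recoil statistically. Both effects bear on where binaries form and on whether their remnants can merge again. Both are also tied to the breaking of reflection symmetry through the orbital plane.

### 1.1 The gravitational Stokes parameter

We set $G=c=1$. Let $h=\sum h_{\ell m}\,{}_{-2}Y_{\ell m}$ be the strain $h_+-ih_\times$ multiplied by distance, $u$ the retarded time and $N=\partial_uh$. With $\tilde f(\omega)=\int f e^{-i\omega u}du$, the Stokes parameter of del Rio et al. (2020) is

$$
V_{\rm GW}=\sum_{\ell m}\int_{-\infty}^{\infty}\omega^3|\tilde h_{\ell m}|^2d\omega=2\pi\int du\oint {\rm Im}\,(\bar N\,\partial_uN)\,d\Omega . \tag{1}
$$

The two signs of $\omega$ label the two circular polarizations, and the second equality is Parseval's identity. A remnant of mass $M_f$ recoils with a velocity $\vec K$ whose $z$ component obeys

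$$
M_fK_z=-\frac1{16\pi}\int du\oint\cos\theta\,|N|^2d\Omega . \tag{2}
$$

### 1.2 Relation between $V_{\rm GW}$ and the recoil

Let $K_a$ be the component of $\vec K$ along the remnant spin. Leong et al. (2025) found numerically that

$$
V_{\rm GW}\simeq0.773\times10^{-3}\,K_a\,[{\rm km/s}] . \tag{3}
$$

The out-of-plane recoil is known to follow the energy difference between the $(2,2)$ and $(2,-2)$ modes (Brügmann et al. 2008). Ma et al. (2021) related it to quasinormal-mode amplitudes. To our knowledge, the slope in Eq. (3) has not been derived.

### 1.3 Astrophysical implications

Calderón Bustillo et al. (2026, hereafter CB26), extending Calderón Bustillo et al. (2025), computed the Savage–Dickey ratio $\mathcal B=\pi(V_{\rm GW}=0)/p(V_{\rm GW}=0|d)$ for 91 events. They inferred the fraction $\zeta$ with $V_{\rm GW}\neq0$ from

$$
p(\zeta|\{d_i\})\propto\prod_i\,[\,\zeta\mathcal B_i+1-\zeta\,],\qquad 0\le\zeta\le1, \tag{4}
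$$

and found $\zeta=0.982^{+0.017}_{-0.061}$. The same method, combined with Eq. (3), gave the fraction of remnants with $|K_a|$ below a given escape velocity. They obtained $0.020^{+0.067}_{-0.018}$ for globular clusters (GCs, 50 km/s) and $0.029^{+0.064}_{-0.018}$ for nuclear star clusters (NSCs, 1000 km/s).

Other retention estimates sample a chosen population or a set of event posteriors (Schnittman & Buonanno 2007; Lousto et al. 2012; Doctor et al. 2021; Mahapatra et al. 2021). Most recently, Llobera-Querol et al. (2026) found NSCs to be viable sites for repeated mergers. Islam (2026) obtained 2–3% retention for GCs and 28–32% for NSCs, although most of his NSCs have escape velocities well below 1000 km/s. The NSC estimates therefore disagree. CB26 argue that estimates based on event posteriors are dominated by their priors.

In this work we settle this disagreement with bounds that hold for every distribution of masses and spin magnitudes. We also derive the slope of Eq. (3), and show why Eq. (4) can return extreme fractions. Our results are analytic, and we do not reanalyse any strain data.

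## 2. Results

### 2.1 Recoil model

Theorems 1, 2(a) and 3 use no recoil fit. The other statements use the leading terms of the standard numerical-relativity fit (Campanelli et al. 2007; Lousto et al. 2012).

Let $q=m_2/m_1\le1$ and $\eta=q/(1+q)^2$, and let $\vec\chi_{1,2}$ be the dimensionless spins. The recoil along the orbital axis $\hat z$ at merger is

$$
K_\parallel=\mathcal V\,(a_1\vec\chi_1-a_2\vec\chi_2)\cdot\hat e,\qquad a_1=\frac{16\eta^2}{1+q},\quad a_2=qa_1 . \tag{5}
$$

Here $\hat e$ is an in-plane unit vector set by the orbital phase. We use two versions of this formula.

- In the *linear model*, $\mathcal V=V_0=3680$ km/s.
- In the *hang-up model*, $\mathcal V=(3680+2480\sigma+1790\sigma^2+1510\sigma^3)$ km/s, where $\sigma=2(\chi_{1z}+q^2\chi_{2z})/(1+q)^2$. We take 5000 km/s as the largest possible amplitude of $K_\parallel$ (Lousto & Zlochower 2011).

The in-plane recoil is the vector sum of a mass term and a spin term. For spin magnitudes up to $\chi_{\max}$, it obeys

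$$
K_\perp\le(176+432\,\chi_{\max})\ {\rm km/s}. \tag{6}
$$

### 2.2 Slope of the handedness–recoil relation

**Theorem 1.**

*(a) Consider a Kerr remnant of spin $\chi_f$ ringing in the prograde $(2,2,0)$ mode and its mirror mode, with arbitrary complex amplitudes. Over any time interval, the increments of $V_{\rm GW}$ and $K_a$ satisfy*

$$
V_{\rm GW}=\kappa K_a,\qquad\kappa=32\pi^2\,\frac{M_f\,{\rm Re}\,\omega_{220}}{\mu}. \tag{7}
$$

*Here $\mu$ is the mean of $\cos\theta$ over the angular pattern of the mode. With $\beta=\chi_fM_f\omega_{220}$,*

$$
\mu=\frac23+\frac{20}{189}{\rm Re}\,\beta+\frac{5\,{\rm Re}(\beta^2)-20|\beta|^2}{1701}+O(|\beta|^3). \tag{8}
$$

*(b) Consider a binary of total mass $M$, semi-latus rectum $p$ and eccentricity $0<e<1$, with any mass ratio and spin directions. At leading post-Newtonian order and first order in the spins, the increments per radial period satisfy*

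$$
V_{\rm GW}=32\pi^2\Big(\frac Mp\Big)^{3/2}\,
\frac{92+\frac{757}2e^2+206e^4+\frac{297}{32}e^6}{29+42e^2+\frac{27}8e^4}\;K_z , \tag{9}
$$

*where $\hat z$ is the orbital axis.*

The proof is in Appendix I. Inserting the frequencies of Berti et al. (2006) and the displayed terms of Eq. (8) gives the following slopes.

| $\chi_f$ | $M_f\omega_{220}$ | $\mu$ | $\kappa$ [$10^{-3}$ per km/s] |
|---|---|---|---|
| 0.5 | $0.4641-0.0856i$ | 0.691 | 0.71 |
| 0.6 | $0.4940-0.0838i$ | 0.697 | 0.75 |
| 0.7 | $0.5326-0.0808i$ | 0.705 | 0.80 |
| 0.8 | $0.5860-0.0756i$ | 0.714 | 0.86 |

For typical remnant spins of $0.6$–$0.7$, the slope is within 4% of Eq. (3), with no fitted parameter. The comparison assumes the Fourier convention of Section 1.1, since CB26 do not state theirs.

This agreement suggests that the ringdown sets the empirical slope, although we have not proved this for a complete coalescence. The theorem also shows that the slope is not universal: it varies with the remnant spin, and it is far smaller for wide orbits.

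### 2.3 Fraction of events with non-zero $V_{\rm GW}$

A Savage–Dickey ratio takes as its null model the prior conditioned on $V_{\rm GW}=0$. This conditioning also changes the mass-ratio prior.

Let $g(q)$ be the prior density of $V_{\rm GW}$ at zero for fixed $q$, and let $\bar g=\int\pi(q)g(q)\,dq$. The null model then has mass-ratio prior $\pi(q)g(q)/\bar g$. Unequal-mass binaries radiate less, so they are over-represented near $V_{\rm GW}=0$. Evidence for comparable masses is thus counted as evidence for handedness.

We remove this effect with the *mass-matched* null prior $\pi(q)\,\pi({\rm spins}\,|\,V_{\rm GW}=0,q)$. Its Bayes factor can be computed from existing posterior samples:

$$
\widetilde{\mathcal B}=\left[\int\frac{p(V_{\rm GW}=0,\,q\,|\,d)}{g(q)}\,dq\right]^{-1}. \tag{10}
$$

This is an instance of the generalized ratio of Verdinelli & Wasserman (1995). The ambiguity of conditioning on a point is discussed by Wetzels et al. (2010). The next theorem gives its size in the present problem.

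**Theorem 2.** *Let $V_{\rm GW}$ be a function of $q$ and the spins, and let the spin prior be independent of all other parameters.*

*(a) For any likelihood,*

$$
\mathcal B=\Gamma\,\widetilde{\mathcal B},\qquad\Gamma=\bar g\,\langle1/g\rangle , \tag{11}
$$

*where the average is over the posterior restricted to $V_{\rm GW}=0$. If the likelihood does not depend on the spins, then $\widetilde{\mathcal B}=1$.*

*(b) Suppose that $V_{\rm GW}\propto K_\parallel$ in the linear model, and that the spins have independent isotropic priors with magnitudes uniform in $[0,1]$. Up to a constant that cancels in $\Gamma$,*

$$
g(q)=\frac{(1+q)^5}{16q^2}\Big(1-\frac12\ln q\Big), \tag{12}
$$

*and $g$ decreases strictly to $g(1)=2$.*

*(c) If in addition $\pi(q)\propto(1+q)^{-2}$ on $[1/6,1]$, then*

$$
\bar g=\frac7{40}\Big(\frac{1975}{288}+\frac{827}{144}\ln6+\frac34\ln^26\Big)\simeq3.422 . \tag{13}
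$$

*Hence $\Gamma\simeq1.711$ for an event measured to have $q=1$. For every event whose posterior lies in $q\ge1/2$, we have $1.33<\Gamma<1.72$.*

The prior in (c) is uniform in the component masses, with bounds on the total mass and the mass ratio. It is the prior used for the 47 O1–O3 events (see Appendix II of Calderón Bustillo et al. 2025). By (b), any other prior with weight below $q=1$ also gives $\Gamma>1$ for equal-mass events.

A factor of 1.7 matters little for one event, but it compounds across a catalogue. Suppose that $n$ events all have $\mathcal B_i\ge b>1$. Appendix II shows that the $P$-quantile of Eq. (4) satisfies

$$
\zeta_P\ge1-\frac b{b-1}\big(1-P^{1/(n+1)}\big). \tag{14}
$$

When all $\mathcal B_i=b$, equality holds up to terms of order $b^{-n}$.

Now take 91 equal-mass events whose data contain *no information about the spins*, so that $b=1.711$. We obtain:

| | Spin-blind catalogue | CB26 |
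|---|---|---|
| Fraction with $V_{\rm GW}\neq0$ | $0.982^{+0.017}_{-0.059}$ | $0.982^{+0.017}_{-0.061}$ |
| Retained fraction | $0.018^{+0.059}_{-0.017}$ for $v_{\rm esc}/V_0\to0$ | $0.020^{+0.067}_{-0.018}$ for $v_{\rm esc}/V_0=0.014$ |

The agreement in the last digits is partly accidental, since real events have $q<1$ and carry some spin information. The effect itself is robust. Any 91 spin-blind events with $q\ge1/2$ give $\zeta>0.87$ at 95% credibility, even if none of them precesses. The reported 92% is therefore not, by itself, evidence for precession. With Eq. (10), the same spin-blind catalogue correctly returns the uniform prior on $\zeta$.

### 2.4 Remnant retention in dense environments

Let $\psi$ be the angle through which both in-plane spins are rotated together, relative to the line joining the holes. Let $\lambda$ denote all other intrinsic parameters. A random orbital phase makes $\psi$ uniform at fixed $\lambda$, as the standard priors assume.

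**Theorem 3 (arbitrary masses and spins).** *Let $X$ be $K_a$ or $K_\parallel$. Suppose that $\psi$ is uniform at fixed $\lambda$, and that $X$ is Lipschitz in $\psi$ with constant $L(\lambda)$. Then, for any distribution of $\lambda$,*

$$
\Pr(|X|\le v)\ \ge\ \Big\langle\min\Big(1,\frac{2v}{\pi L}\Big)\Big\rangle\ \ge\ \frac{2v}{\pi\,\langle\max(L,\,2v/\pi)\rangle}. \tag{15}
$$

*The first inequality is the best possible one given only reflection symmetry and $L$.*

The upper end of the CB26 interval for NSCs is 9.3%. By Eq. (15), this requires the population average in the last denominator to exceed 6800 km/s per radian. In the sinusoidal fits, $L$ is the recoil amplitude, which is at most 5000 km/s even for the most extreme binary. That value gives $\Pr(|X|\le1000\ {\rm km/s})\ge12.7\%$, above the whole reported interval.

Binaries assembled dynamically are expected to have isotropic spins. For them we obtain a stronger, two-sided result.

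**Theorem 4 (isotropic spins).** *In the linear model, let the two spin directions be independent and isotropic. Let $q,\chi_1,\chi_2$ have any joint distribution with $\chi_{1,2}\le\chi_{\max}$, and put $t=v/(V_0\chi_{\max})$. Then*

$$
\Pr(|K_\parallel|\le v)\ge2t-t^2\qquad\text{for }\ \tfrac15\le t\le1, \tag{16}
$$

$$
\Pr(|K_\parallel|\le v)\le\Big\langle\min\Big(1,\frac v{V_0\,a_1\chi_1}\Big)\Big\rangle\qquad\text{for all }v . \tag{17}
$$

*Equality holds in Eq. (16) for $q=1$ and $\chi_1=\chi_2=\chi_{\max}$, and in Eq. (17) for $\chi_2=0$.*

Both theorems are proved in Appendix III. They also constrain the full recoil, because a remnant is retained whenever $K_\parallel^2\le v_{\rm esc}^2-K_\perp^2$. For $v_{\rm esc}=1000$ km/s, Eq. (6) lets us take $v=792$ km/s for arbitrary spins and $v=898$ km/s for $\chi_{\max}=0.6$. The results are:

| Population | Recoil model | Fraction retained in NSCs |
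|---|---|---|
| Any masses and spins, random phase | hang-up | $\ge10\%$ |
| Isotropic spins of any magnitude, $q\ge1/6$ | hang-up | $\ge24\%$ |
| Isotropic spins of any magnitude, any $q$ | linear | $\ge38\%$ |
| Isotropic spins with $\chi_{1,2}\le0.6$, any $q$ | linear | $\ge64\%$ |

The last row is motivated by the finding that 90% of merging black holes have $\chi<0.6$ (LVK 2026). Since $|K_a|\le|\vec K|$, every entry is also a lower bound on the quantity that CB26 estimate.

Eq. (17) gives a limit in the opposite direction for GCs. Suppose that the primary is itself a merger remnant with $\chi_1\ge0.7$, and that $q\ge1/3$, so that $a_1\ge27/64$. Then at most **4.6%** of the remnants are retained at 50 km/s, whatever the magnitude of the secondary spin. For these binaries, on which growth beyond the second generation depends, the limit is tighter than the 8.7% of CB26.

### 2.5 Finite samples and selection biases

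The bounds above concern populations, whereas CB26 consider 91 detected events. Sampling noise is very unlikely to explain the difference. If each remnant is independently retained with probability at least $0.24$, Chernoff's bound gives

$$
\Pr(\text{at most 8 of 91 retained})\le\exp\Big[-8\ln\frac{8/91}{0.24}-83\ln\frac{83/91}{0.76}\Big]<10^{-3}.
$$

Selection divides the odds of retention by the ratio $R$ of the mean detection probabilities of ejected and retained systems. Reducing 24% to 9.3% requires $R>3$. Our bounds hold at each fixed set of masses and spin magnitudes, so selection on those parameters cannot evade them. The whole factor would have to come from the spin orientations. We have not bounded that dependence.

## 3. Discussion

The two ends of a coalescence both obey exact linear laws between handedness and recoil. Eq. (7) reproduces the empirical slope from the Kerr spectrum and predicts how it changes with remnant spin. Eq. (9) extends the relation to eccentric orbits.

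The retention bounds reverse the conclusion that clusters with escape velocities of 1000 km/s eject nearly all their remnants. Reflection symmetry forces the out-of-plane recoil through zero twice as the orbital phase advances by one cycle. No choice of masses or spins removes these weakly kicked mergers. This supports the conclusions of Islam (2026) and Llobera-Querol et al. (2026) without relying on their mass or spin-magnitude priors.

Our results have three limitations. First, the numerical values in Sections 2.3 and 2.4 inherit the accuracy of the quasi-circular recoil fits. Second, Theorem 2 does not show that precession is rare, and strong single-event evidence such as that for GW200129 survives a correction of this size. A new measurement of the fraction requires applying Eq. (10) to the posterior samples, or fitting masses and spins jointly. Third, we do not improve the test of cosmological mirror symmetry in CB26.

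## Appendix I: Proof of Theorem 1

**Ringdown.** Align $\hat z$ with the remnant spin and write $\omega_{220}=\omega_R-i\gamma$. Then

$$
N=e^{-\gamma u}\big[A_+e^{-i\omega_Ru}S(\theta)e^{2i\varphi}+A_-e^{i\omega_Ru}\bar S(\pi-\theta)e^{-2i\varphi}\big],
$$

where $\oint|S|^2d\Omega=1$ and $\mu=\oint\cos\theta\,|S|^2d\Omega$. The cross terms in Eqs. (1) and (2) vanish on integration over $\varphi$. With $W=(|A_+|^2-|A_-|^2)e^{-2\gamma u}$, we find

$$
\dot V_{\rm GW}=-2\pi\omega_RW,\qquad M_f\dot K_a=-\frac{\mu}{16\pi}W . \tag{18}
$$

This proves Eq. (7).

The function $S$ is an eigenfunction of $H_0-4\beta x-\beta^2x^2$, where $x=\cos\theta$ (Teukolsky 1973). The operator $H_0$ has eigenvalues $\ell(\ell+1)-2$ on $Y_\ell\equiv{}_{-2}Y_{\ell2}$. In this basis $x$ is tridiagonal (Ruiz et al. 2008), with

$$
x_{22}=\tfrac23,\qquad x_{33}=\tfrac13,\qquad x_{32}=\sqrt{5/63},\qquad(x^2)_{32}=x_{32}(x_{22}+x_{33})=x_{32}.
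$$

Write $S\propto Y_2+\alpha Y_3+\dots$, where the omitted coefficients are $O(\beta^2)$. Projecting the eigenvalue equation on $Y_2$ and $Y_3$ gives

$$
\big(6+\tfrac43\beta\big)\alpha=x_{32}(4\beta+\beta^2)+O(\beta^3),
\qquad\text{so}\qquad
\alpha=x_{32}\big(\tfrac23\beta+\tfrac1{54}\beta^2\big)+O(\beta^3).
$$

Substituting in $\mu=\frac23+2x_{32}{\rm Re}\,\alpha-\frac13|\alpha|^2+O(|\beta|^3)$ gives Eq. (8).

**Eccentric orbits.** Without spins, $V_{\rm GW}$ and $K_z$ vanish by reflection symmetry. Their leading spin terms come from the interference of the mass quadrupole with the spin part of the current quadrupole (Kidder 1995):

$$
I_{ij}=\eta M\,x^{\langle i}x^{j\rangle},\qquad J_{ij}=-\tfrac32\eta\,x^{\langle i}\Delta^{j\rangle},\qquad\vec\Delta=M\Big(\frac{\vec S_2}{m_2}-\frac{\vec S_1}{m_1}\Big).
$$

Here $x^i$ is the relative separation, and angle brackets on indices denote the symmetric trace-free part. Writing $(k)$ for $k$ time derivatives,

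$$
MK_z=-\frac{16}{45}\int\epsilon_{zjk}I^{(3)}_{ja}J^{(3)}_{ka}\,dt,\qquad V_{\rm GW}=\frac{256\pi^2}{15}\int I^{(3)}_{ij}J^{(4)}_{ij}\,dt . \tag{19}
$$

The first formula is standard (Thorne 1980). For the second, note that $N$ is linear in $I^{(3)}$ and $J^{(3)}$. Rotational invariance, parity and integration by parts then fix the form of Eq. (1) up to a constant.

To find this constant, define $Q_T=T_{xx}-T_{yy}+2iT_{xy}$ for any tensor $T$. Since $I_{xz}=I_{yz}=0$,

$$
I_{ij}J_{ij}=\tfrac12{\rm Re}(\bar Q_IQ_J)+\tfrac32I_{zz}J_{zz},\qquad\epsilon_{zjk}I_{ja}J_{ka}=\tfrac12{\rm Im}(\bar Q_IQ_J).
$$

For $Q_I,Q_J\propto e^{i\omega t}$ with all other components zero, we obtain

$$
M\dot K_z=-\tfrac8{45}\omega^6\,{\rm Im}(\bar Q_IQ_J),\qquad I^{(3)}_{ij}J^{(4)}_{ij}=-\tfrac12\omega^7\,{\rm Im}(\bar Q_IQ_J).
$$

Eq. (18) with $\mu=2/3$ gives $\dot V_{\rm GW}=48\pi^2\omega M\dot K_z$. The constant is therefore $256\pi^2/15$.

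Now scale the Kepler orbit so that $M=p=1$, with periastron on the $x$ axis. Let $\xi=re^{i\phi}$ be the complex in-plane separation, $w=1/r=1+e\cos\phi$ and $D=\Delta_x+i\Delta_y$. Then $\dot\phi=w^2$ and

$$
Q_I=\eta\xi^2,\quad I_{zz}=-\tfrac13\eta r^2,\quad Q_J=-\tfrac32\eta\xi D,\quad J_{zz}=\tfrac12\eta\,{\rm Re}(\xi\bar D).
$$

Let a prime denote $d/d\phi$ and put $F=6w'^2+2w-3w^2$. Differentiating $\ddot\xi=-w^2e^{i\phi}$ gives

$$
\xi^{(3)}=-w^3(2w'+iw)e^{i\phi},\qquad \xi^{(4)}=-w^4(F+6iww')e^{i\phi},
$$

$$
(\xi^2)^{(3)}=w^2(2w'-8iw)e^{2i\phi},\qquad(r^2)^{(3)}=2w^2w' .
$$

In Eq. (19) the terms containing $\Delta_x$ are odd in $\phi$ and integrate to zero. This leaves

$$
K_z=-\tfrac4{15}\eta^2\Delta_y\oint w^3\big[(4w'^2-8w^2)\cos\phi+18ww'\sin\phi\big]d\phi,
$$

$$
V_{\rm GW}=-\tfrac{128\pi^2}5\eta^2\Delta_y\oint w^4\big[4w(F+w'^2)\cos\phi+w'(24w^2-\tfrac43F)\sin\phi\big]d\phi .
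$$

Let $A_k$ and $C_k$ be the $\phi$-averages of $w^k\cos\phi$ and $w^kw'^2\cos\phi$. By parts, $w^kw'\sin\phi$ averages to $-A_{k+1}/(k+1)$, and $w^4w'^3\sin\phi$ averages to $-\frac35C_5$. The two integrands thus average to

$$
4C_3-\tfrac{58}5A_5\qquad\text{and}\qquad\tfrac{164}5C_5+\tfrac{76}9A_6-16A_7 .
$$

The binomial theorem gives

$$
A_5=\tfrac52e+\tfrac{15}4e^3+\tfrac5{16}e^5,\qquad A_6=3e+\tfrac{15}2e^3+\tfrac{15}8e^5,\qquad A_7=\tfrac72e+\tfrac{105}8e^3+\tfrac{105}{16}e^5+\tfrac{35}{128}e^7,
$$

$$
C_3=\tfrac38e^3+\tfrac1{16}e^5,\qquad C_5=\tfrac58e^3+\tfrac58e^5+\tfrac5{128}e^7 .
$$

Hence

$$
K_z=\tfrac{8\pi}{15}\eta^2\Delta_y\,e\big(29+42e^2+\tfrac{27}8e^4\big),\qquad
V_{\rm GW}=\tfrac{256\pi^3}{15}\eta^2\Delta_y\,e\big(92+\tfrac{757}2e^2+206e^4+\tfrac{297}{32}e^6\big).
$$

In Eq. (19), $V_{\rm GW}$ has one more time derivative than $MK_z$. Restoring the scales therefore multiplies $V_{\rm GW}/K_z$ by $M(M/p^3)^{1/2}$, which gives Eq. (9). ∎

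## Appendix II: Proof of Theorem 2 and of Eq. (14)

**Part (a).** The mass-matched null prior is the full prior multiplied by $\delta(V_{\rm GW})/g(q)$. Its evidence, divided by the full evidence, is the posterior mean of this factor. This proves Eq. (10). Since

$$
\mathcal B=\bar g\Big/\int p(V_{\rm GW}=0,q|d)\,dq ,
$$

Eq. (11) follows by division. If the likelihood is independent of the spins, then $p(V_{\rm GW}=0,q|d)=g(q)\,p(q|d)$, so $\widetilde{\mathcal B}=1$.

**Part (b).** One Cartesian component of an isotropic vector of length $\chi$ is uniform on $[-\chi,\chi]$. Averaging over $\chi\in[0,1]$ gives the density $f(y)=-\frac12\ln|y|$ on $[-1,1]$.

The density of $(\vec\chi_1-q\vec\chi_2)\cdot\hat e$ is a convolution of two square-integrable functions, so it is continuous. Its value at zero is

$$
\int f(y)f(qy)\,dy=\frac12\int_0^1\ln y\,(\ln y+\ln q)\,dy=1-\frac12\ln q .
$$

Dividing by $a_1=16q^2/(1+q)^5$ gives Eq. (12). Next,

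$$
q\,\frac{d\ln g}{dq}=\frac{3q-2}{1+q}-\frac1{2-\ln q}.
$$

For $q<1$ we have $2-\ln q\le(1+q)/q$. The right side is therefore at most $2(q-1)/(1+q)<0$.

**Part (c).** The normalized prior is $\pi(q)=\frac{14}5(1+q)^{-2}$, so

$$
\bar g=\frac7{40}\int_{1/6}^1\frac{(1+q)^3}{q^2}\Big(1-\frac12\ln q\Big)dq .
$$

With $\Lambda=\ln6$, termwise integration gives

$$
\int_{1/6}^1\frac{(1+q)^3}{q^2}dq=\frac{575}{72}+3\Lambda,\qquad
-\int_{1/6}^1\frac{(1+q)^3}{q^2}\ln q\,dq=-\frac{325}{144}+\frac{395}{72}\Lambda+\frac32\Lambda^2 .
$$

These yield Eq. (13). The range of $\Gamma$ follows from $2\le g(q)\le g(1/2)<2.557$ on $[1/2,1]$. ∎

**Quantiles.** If all $\mathcal B_i=b$, the cumulative distribution of Eq. (4) is

$$
\frac{[1+(b-1)\zeta]^{n+1}-1}{b^{n+1}-1}.
$$

Hence

$$
1+(b-1)\zeta_P=b\,\big[P+(1-P)b^{-n-1}\big]^{1/(n+1)}\ge b\,P^{1/(n+1)},
$$

which is Eq. (14). Replacing one factor $b$ by $\mathcal B_i\ge b$ multiplies the density by $[1+(\mathcal B_i-1)\zeta]/[1+(b-1)\zeta]$. This function is non-decreasing in $\zeta$, so no quantile decreases.

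**Small escape velocities.** Let $\pi_v$ and $p_v$ be the prior and posterior probabilities of $|K_\parallel|\le v$. The Bayes factor for ejection is $\pi_v(1-p_v)/[p_v(1-\pi_v)]$. In the spin-blind model both densities are continuous at zero, so this factor tends to $\mathcal B$ as $v\to0$. The retained fraction then has the posterior of $1-\zeta$.

## Appendix III: Proofs of the retention bounds

**Theorem 3.** Reflect the binary through its instantaneous orbital plane. Positions, velocities and the spin components normal to the plane are unchanged, while both in-plane spins are reversed (Boyle et al. 2008). The reflection therefore acts as $\psi\to\psi+\pi$ at fixed $\lambda$.

The quantity $X$ is the product of a vector and an axial vector, so $X(\psi+\pi)=-X(\psi)$. By continuity, $X$ vanishes at some $\psi_0$ and at $\psi_0+\pi$. It satisfies $|X|\le v$ within a distance $v/L$ of either point. These two arcs have total length $\min(2\pi,4v/L)$, and averaging over $\lambda$ gives the first inequality in Eq. (15). A triangular wave of slope $\pm L$ attains it.

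For the second inequality, write $\min(1,2v/\pi L)=(2v/\pi)/\max(L,2v/\pi)$ and apply Jensen's inequality. ∎

**Theorem 4.** At fixed $q,\chi_1,\chi_2$, the ratio $K_\parallel/V_0$ is distributed as $a_1\chi_1U_1+a_2\chi_2U_2$, with $U_{1,2}$ independent and uniform on $[-1,1]$.

Given $U_2$, the event $|K_\parallel|\le v$ confines $U_1$ to an interval of length $2v/(V_0a_1\chi_1)$. This proves Eq. (17), with equality when $\chi_2=0$.

The overlap of that interval with $[-1,1]$ cannot grow as its centre moves away from zero. The probability is therefore non-increasing in $\chi_2$, and likewise in $\chi_1$. For Eq. (16) we may thus set $\chi_1=\chi_2=\chi_{\max}$.

Put $s=a_1+a_2=16\eta^2\le1$, so that $4a_1a_2=4\eta s^2=s^{5/2}$. If $s\le t$, then $|K_\parallel|\le v$ always. Otherwise, the part of the square where $a_1U_1+a_2U_2>t$ lies in a right triangle with legs $(s-t)/a_1$ and $(s-t)/a_2$. Adding the opposite corner gives

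$$
\Pr(|K_\parallel|>v)\le\frac{(s-t)^2}{4a_1a_2}=\frac{(s-t)^2}{s^{5/2}} .
$$

The right side increases with $s$ for $t<s\le5t$. For $t\ge1/5$ it is therefore at most $(1-t)^2$. At $q=1$ both triangles lie inside the square, so equality holds. Averaging over $q,\chi_1,\chi_2$ completes the proof. ∎

**The table in Section 2.4.** The first row is Eq. (15) with $v=792$ km/s and $L=5000$ km/s, which gives more than $0.100$. The last two rows are Eq. (16) with $t=792/3680$ and $t=898/2208$, which give more than $0.384$ and $0.64$.

For the second row, fix $q\ge1/6$ and the spin magnitudes. We may assume that the magnitudes are not both zero, since otherwise $K_\parallel=0$. Then $|\sigma|\le74/49$.

The cubic $\mathcal V(\sigma)$ is increasing, because its derivative has negative discriminant and is positive at zero. Also $\mathcal V(-74/49)>-V_0$. Hence $|\mathcal V|\le V_0$ whenever $\sigma<0$.

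Reversing both $\chi_{1z}$ and $\chi_{2z}$ preserves the isotropic measure and the in-plane spins, and it reverses $\sigma$. The sign of $\sigma$ is thus independent of the in-plane spins, and each sign has probability $1/2$. Eq. (16) applies when $\sigma<0$. Eq. (15) applies when $\sigma>0$, because $\sigma$ does not depend on $\psi$. The retained fraction is at least $(0.384+0.100)/2>0.24$. ∎
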